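# Singularities of Newton polygon strata: the converse to a theorem of Oort

Claude

*Autonomous unpublished manuscript*

## Introduction

The deformation space of a $p$-divisible group $G_0$ in characteristic $p$ is stratified by Newton polygons. We ask which of the closed strata are smooth.

Oort proved in [6] that for $a(G_0)\le 1$ they are all linear subspaces in suitable coordinates, with or without a principal quasi-polarization. He deduced their dimensions, their closure relations, and Grothendieck's conjecture for such $G_0$. The hypothesis on the $a$-number was removed from these three consequences by de Jong and Oort [3], [7], and Hamacher [2] extended them to Shimura varieties of PEL type. Yu [13] carried Oort's coordinates over to certain other Shimura varieties.

Much less is known about smoothness when $a(G_0)\ge2$. The supersingular loci of abelian surfaces and threefolds have explicit descriptions [4], [5]. Viehmann [10] determined when the reduced moduli space of $p$-divisible groups in one isogeny class is smooth everywhere. We know of no description of the singular locus for a general Newton polygon.

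For principally polarized abelian varieties we give the complete answer, for every $g$ and every $p$:

*For every nonordinary symmetric Newton polygon $\xi$, the singular locus of the closed stratum $W_\xi$ is exactly the locus where $a\ge2$.*

If the $p$-rank of $\xi$ is at most $g-2$, this locus has pure codimension one, and $W_\xi$ is not normal at any of its points. See (5.2) and (5.3).

Without a polarization the same criterion holds, except possibly for the smallest stratum of a group whose local-local part is simple up to isogeny; see (5.4). That exception is necessary. In Section 6 we settle it in dimension two and in codimension two, and find infinitely many smooth strata with $a(G_0)=2$. The smallest stratum for local-local part isogenous to $G_{m,n}$ with $m,n\ge3$ is left open.

The idea is to produce several branches of a stratum. Any $p$-divisible subgroup of $G_0$ can be carried along a deformation to $a=1$ with constant Newton polygon (Section 4). If there were only one branch, certain lengths attached to all these subgroups would take their generic values at $G_0$. This forces $a(G_0)=1$ (Sections 2 and 3).

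The length formula (2.5) is due to Viehmann [10]; for the supersingular case see [5]. Lemma (2.6) is modelled on the characterization of regular points of affine Springer fibers by Goresky, Kottwitz and MacPherson [1].

## 1. Definitions and notation

We fix an algebraically closed field $k$ of characteristic $p>0$. We use covariant Dieudonné theory.

(1.1) As in [6], the simple group $G_{m,n}$ has dimension $m$, codimension $n$ and slope $n/(m+n)$. We write $\gamma\prec\beta$ if $\gamma$ lies on or above $\beta$, with the same end points.

Let $\nu(\beta)$ be the number of simple factors $G_{m,n}$ of $\beta$ with $m,n>0$, counted with multiplicity. Thus $\nu(\beta)=0$ means that $\beta$ is ordinary. A symmetric polygon of height $2g$ has $\nu=1$ if its $p$-rank is $g-1$, and $\nu\ge2$ if its $p$-rank is smaller.

(1.2) *Strata.* Let $G_0$ be a $p$-divisible group over $k$ of dimension $d$ and codimension $c$, and put $\gamma=\mathcal N(G_0)$. Let $\mathcal D$ be the spectrum of its universal deformation ring in characteristic $p$. For $\beta\succ\gamma$, let $V_\beta\subset\mathcal D$ be the reduced closed subscheme where the Newton polygon is $\prec\beta$.

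In the *polarized case*, $G_0$ and its deformations carry a principal quasi-polarization, $d=c=g$, and all polygons are symmetric. The strata are then called $W_\xi$. We keep the notation $V_\beta$ when treating both cases at once.

Every deformation of $G_0$ has a canonical subquotient deforming the local-local part of $G_0$. The resulting map of deformation spaces is formally smooth, and both the strata and the $a$-number are pulled back along it; compare the proof of [6, (3.2)]. So we may always replace $G_0$ by its local-local part.

(1.3) *Coordinates.* Let $G_0$ be local-local, with Dieudonné module $M_0$. Choose $M_0=T\oplus L$ with $VM_0=pT\oplus L$. By [6, (1.12)–(1.15)] the universal deformation is the display with Frobenius
$$F_t=(1+[t])F .$$
Here $t$ is a matrix of variables representing a map $L\to T$, and $[t]$ is its entrywise Teichmüller lift. In the polarized case $T$ and $L$ are Lagrangian and $t$ is symmetric.

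Let $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ be the display-matrix of $G_0$ modulo $p$. The Hasse–Witt matrix of the deformation is $A+tC$, and its corank at a point is the $a$-number. The tangent space of $\mathcal D$ is $\operatorname{Hom}(VM_0/pM_0,\,M_0/VM_0)$.

(1.4) We use the following known results.

(a) [6, (3.2), (3.4)]. If $a(G_0)\le1$, every $V_\beta$ is regular. In the unpolarized local-local case there is a basis $e_1,\dots,e_{d+c}$ of $M_0$, with $e_i=F^{i-1}e_1$ for $i\le d$, in which $V_\beta$ is a coordinate subspace. Its coordinates are the $t_{r,s}$, with $r\le d<s$, for which $(s-r,\,s-1-d)$ lies on or above $\beta$.

(b) [3], [7]. At each generic point of $V_\beta$ the Newton polygon is $\beta$ and $a\le1$. The stratum $V_\beta$ has pure codimension $\operatorname{cd}(\beta)$, the number of lattice points $(x,y)$ strictly below $\beta$ and on or above the ordinary polygon. In the polarized case only points with $x\le g$ are counted.

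(c) [12]. For a $p$-divisible group over an integral noetherian $\mathbb F_p$-scheme, the locus where the Newton polygon passes strictly above a given break point of the generic polygon is empty or of pure codimension one.

(d) [8, §§1–3]. A $p$-divisible group with constant Newton polygon over a complete normal noetherian local $k$-algebra with residue field $k$ becomes isogenous to a constant group over the perfection of that ring. If the group is isoclinic, this holds over the ring itself.

(1.5) *Algebraic models.* There is a smooth $k$-variety $U$ carrying a $p$-divisible group which is the universal deformation at every closed point, and which has fiber $G_0$ at some $x\in U(k)$.

Indeed, take the moduli space $\mathcal A_{g,1,n}\otimes k$ in the polarized case. Otherwise take the reduction of a unitary Shimura variety of signature $(d,c)$ at a split prime. Universality is the Serre–Tate theorem, and $x$ exists by [11, Th. 1.6].

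We write $U_\beta$ for the reduced closed strata of $U$. The completion of $U_\beta$ at $x$ is $V_\beta$.

## 2. Cyclic lattices

In this section $K\supset k$ is an algebraically closed field and $N$ is a nonzero isocrystal over $K$ with slopes in $(0,1)$.

(2.1) Put $E=W(K)[[F,V]]$ and $\mathfrak m=(F,V)$. A *lattice* $M\subset N$ is a $W(K)$-lattice stable under $F$ and $V$. We have $a(M)=\dim M/\mathfrak mM$, so $M$ is cyclic over $E$ exactly when $a(M)=1$.

The socle $(F^{-1}M\cap V^{-1}M)/M$ of $N/M$ also has dimension $a(M)$. Hence a cyclic lattice induces cyclic lattices in all subquotients of $N$.

We write $\lg$ for length, and $\operatorname{vol}(M)$ for the length of $M$ relative to a fixed lattice.

(2.2) The isocrystal $S=S_{m,n}$ of $G_{m,n}$ is spanned by vectors $e_i$, $i\in\mathbb Z$, with
$$Fe_i=e_{i+n},\qquad Ve_i=e_{i+m},\qquad pe_i=e_{i+m+n}.$$
Let $S_{\ge i}$ be the span of the $e_j$ with $j\ge i$. This filtration defines a valuation on $S$.

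Let $v$ have valuation $0$. The basis $F^{m-1}v,\dots,v,Vv,\dots,V^nv$ of $Ev$ has valuations which are distinct modulo $m+n$. So the set of valuations of $Ev$ is the semigroup $\Gamma=\langle m,n\rangle$.

This semigroup has $(m-1)(n-1)/2$ gaps. With $\kappa=mn-m-n$, an integer $i$ lies in $\Gamma$ if and only if $\kappa-i$ does not. In particular $S_{\ge\kappa+1}\subset Ev$.

On an isoclinic part $N_\lambda\cong S_{m,n}^r$ of $N$, put $\tau=F^mV^{-n}$. Put also $\pi=F^iV^j$, for fixed integers with $in+jm=1$. A lattice $\Lambda$ is *minimal* if $\Lambda=\bigoplus\Lambda_\lambda$, with each $\Lambda_\lambda\subset N_\lambda$ stable under $\tau$ and $\pi$. Such a lattice is spanned by $\tau$-fixed vectors. Every $\tau$-fixed basis of $\Lambda_\lambda/\pi\Lambda_\lambda$ lifts to an isomorphism $\Lambda_\lambda\cong S_{\ge0}^r$.

Let $P(M)$ be the smallest minimal lattice containing $M$. For any surjection $q$ of isocrystals we have $qP(M)=P(qM)$.

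(2.3) *The Cayley–Hamilton relation.* Let $Eu$ be a lattice in an isoclinic isocrystal of dimension $d$ and codimension $c$. By [6, (2.6), (2.7)], the annihilator of $u$ is $Ef$, where
$$f=F^d+[b]V^c+\sum[a_{ij}]F^iV^j,\qquad b\ne0 .$$
The sum runs over the pairs $(i,j)\ne(d,0),(0,c)$ with $i/d+j/c\ge1$. We call $f$ the *relation* of $u$.

On a power of $S_{m',n'}$, the monomial $F^iV^j$ raises valuations by $n'i+m'j$. If the slope of $S_{m',n'}$ differs from that of $Eu$, then exactly one monomial of $f$ gives the smallest increase. It is $F^d$ or $V^c$, and the increase is $\min(n'd,m'c)$.

(2.4) *The connecting map.* Let $q:N\to N''$ be a surjection with kernel $N'$. For a lattice $M$ put $M'=M\cap N'$ and $M''=qM$.

Suppose $z\in N''$ satisfies $Vz,Fz\in M''$. Choose lifts $x,y\in M$ of $Vz,Fz$, and set
$$\partial z=Fx-Vy\in M'/\mathfrak mM'.$$
This is independent of the lifts, additive in $z$, and zero for $z\in M''$.

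Suppose that $N''$ is isoclinic, that $u\in M$, and that $E\,qu$ is a lattice with relation $f=Ff'-Vf''$. Put $z=V^{-1}f'qu=F^{-1}f''qu$. Then
$$\partial z=fu .$$

*If $E\,qu\ne M''$, then $fu\in\mathfrak mM'$.* Indeed, the class of $z$ lies in the socle of $N''/E\,qu$. This socle is one-dimensional, so it is contained in the nonzero submodule $M''/E\,qu$. Hence $z\in M''$.

For $N'=\bigoplus S_{m_i,n_i}$ and $N''=\bigoplus S_{m'_j,n'_j}$ we put
$$\iota(N',N'')=\sum_{i,j}\min(m_in'_j,\,m'_jn_i).$$
We define $\delta$ by $\delta(S_{m,n})=(m-1)(n-1)/2$ and $\delta(N'\oplus N'')=\delta(N')+\delta(N'')+\iota(N',N'')$.

(2.5) LEMMA (Viehmann). *We have $\lg(P(M)/M)\le\delta(N)$, with equality if and only if $M$ is cyclic.*

*Proof.* Put $\Lambda=P(M)$. Call $v\in\Lambda$ *primitive* if, for every $\lambda$, its image in $\Lambda_\lambda/\pi\Lambda_\lambda$ lies in no proper $\tau$-stable subspace. There are finitely many such subspaces, and none contains the image of $M$. So $M$ contains a primitive vector $v$. It suffices to prove that $\lg(\Lambda/Ev)=\delta(N)$.

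For simple $N$ this is (2.2). Otherwise choose a simple quotient $q:N\to S=S_{m,n}$ with kernel $N'$, and let $f$ be the relation of $qv$. Then $Ev\cap N'=Efv$. Put
$$\Lambda^*=\bigoplus_\lambda\pi^{\min(n'm,\,m'n)}(\Lambda_\lambda\cap N'),\qquad \lambda=n'/(m'+n').$$

We claim that $fv$ is primitive in $\Lambda^*$. For slopes other than that of $S$, this follows from (2.3). For the slope of $S$, the leading part of $f$ is $V^n(\tau+b')$ for some scalar $b'$. The $\tau$-stable subspace generated by $(\tau+b')v$ in $\Lambda_\lambda/\pi\Lambda_\lambda$ has codimension at most one, and it lies in the kernel of $q$. So it equals that kernel. This proves the claim.

By induction, $\lg(\Lambda/Ev)=\delta(S)+\iota(N',S)+\delta(N')=\delta(N)$. □

(2.6) LEMMA. *Let $N=N'\oplus N''$, with both summands nonzero and $N''$ isoclinic of a slope not occurring in $N'$. Let $M_1$ be the projection of a lattice $M$ to $N'$, and let $M'=M\cap N'$. Then*
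$$\lg(M_1/M')\le\iota(N',N''),$$
*with equality if and only if $M$ is cyclic.*

*Proof.* For cyclic $M$, equality follows from (2.5) applied to $M$ and its two projections.

For general $M$, consider the elements $u=(u',u'')\in M$ for which $Eu''$ is a lattice. Let $f_u$ be the relation of $u''$. Let $Q\subset M'$ be the submodule generated by all the elements $f_uu=f_uu'$.

Every $u'\in M_1$ occurs in such a $u$. To see this, add to any lift a multiple $sw$, where $s\in\mathbb Z_p$ and $w\in M\cap N''$ generates a lattice. The determinant of the vectors $F^i(u''+sw)$, $0\le i<\dim N''$, is a nonzero polynomial in $s$.

Fix a minimal lattice $\Lambda\subset N'$ and order the slopes of $N'$. The *leading term* of a nonzero element of $N'$ is defined by taking its first nonzero slope component, and then the leading class of that component in some $\pi^i\Lambda_\lambda/\pi^{i+1}\Lambda_\lambda$. Relative lengths of lattices can be computed on the resulting graded spaces.

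By (2.3), the leading term of $f_uu'$ is obtained from that of $u'$ by applying $F^d$ or $V^c$, up to a nonzero scalar. The choice between the two depends only on $\lambda$. So the graded space of $Q$ contains the image of that of $M_1$ under these operators. Summing the shifts gives
$$\lg(M_1/Q)\le\iota(N',N'').$$
This proves the inequality.

If equality holds in the lemma, then $Q=M'$. As all $f_u$ lie in $\mathfrak m$, we get $M'\subset\mathfrak mM$. By Nakayama's lemma some $f_uu$ is not in $\mathfrak mM'$. By (2.4), $M/M'$ is then cyclic. Hence $M$ is cyclic. □

## 3. Families of lattices

Now $N$ is an isocrystal over $k$ with slopes in $(0,1)$. Let $R$ be a perfect local $k$-algebra which is a domain and has residue field $k$. Put $N_R=N\otimes_{W(k)}W(R)$.

(3.1) A *family of lattices* is a submodule $\mathcal M\subset N_R$ which is stable under $F$ and $V$ and is the $W(R)$-span of a basis of $N_R$. We write $M_y$ for its geometric fibers, $M_0$ for the closed fiber, and $M_\eta$ for the geometric generic fiber.

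We have $\mathcal M=N_R\cap M_\eta$. Every unit of $W(R)[1/p]$ is a power of $p$ times a unit of $W(R)$. So all fibers have the same volume.

Call a subisocrystal $N'\subset N$ *flat* for $\mathcal M$ if
$$\operatorname{vol}(M_0\cap N')=\operatorname{vol}(M_\eta\cap N').$$
Equivalently, $\operatorname{vol}(qM_0)=\operatorname{vol}(qM_\eta)$ for $q:N\to N/N'$.

*In this case $q\mathcal M$ and $\mathcal M\cap N'_R$ are families of lattices, with fibers $qM_y$ and $M_y\cap N'$.* To see this, lift a basis of $qM_0$ to $q\mathcal M$. The determinant of the lifts with respect to the original basis is integral, by the equality of volumes. It specializes to $1$, so it is a unit. Thus the lifts are a basis of $(N/N')_R$ and of $qM_\eta$, and hence of $q\mathcal M$. The surjection $\mathcal M\to q\mathcal M$ therefore splits.

(3.2) Suppose $M_\eta$ is cyclic. The minimal lattice $\Lambda=P(M_\eta)$ is defined over $k$, and $M_y\subset\Lambda$ for all $y$. By (2.5),
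$$M_y\text{ is cyclic}\iff P(M_y)=\Lambda .$$
If $M_y$ is cyclic, another application of (2.5) gives $\operatorname{vol}(qM_y)=\operatorname{vol}(qM_\eta)$ for every quotient $q$ of $N$.

(3.3) PROPOSITION. *Suppose that $N$ is not simple and $M_\eta$ is cyclic. Assume one of the following.*

(i) *Every subisocrystal is flat.*

(ii) *$N$ is quasi-polarized, $\mathcal M$ is self-dual, and all totally isotropic subisocrystals and their orthogonal spaces are flat.*

*Then $M_0$ is cyclic.*

*Proof. First case: $N$ is not isoclinic.* Write $N=N'\oplus N''$ with $N''=N_\lambda$. Under (ii) take $\lambda\ne\frac12$, so that $N''$ is totally isotropic and $N'=N_{1-\lambda}^\perp$. Both summands are flat. So the length in (2.6) is the same for $M_0$ as for $M_\eta$, and $M_0$ is cyclic.

*Second case: $N=S^r$ with $S=S_{m,n}$, and* (i) *holds.* A composition series of $N$ induces a filtration $\mathcal M^i$ of $\mathcal M$. The families $\mathcal M^{i+1}/\mathcal M^{i-1}$ satisfy the hypotheses. If their closed fibers are cyclic, then $M_0^i\subset\mathfrak mM_0^{i+1}+M_0^{i-1}$ for $0<i<r$. It follows that $M_0^{r-1}\subset\mathfrak mM_0$ and that $M_0$ is cyclic. So we may assume $r=2$.

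Put $h=m+n$ and identify $\Lambda$ with $S_{\ge0}^2$. Choose a generator $v=(v_1,v_2)$ of $M_\eta$ with
$$v_1\equiv[\theta]e_0,\qquad v_2\equiv e_0\pmod{S_{\ge1}}.$$
Since $P(M_\eta)=\Lambda$, we have $\theta\notin\mathbb F_{p^h}$. Let $\mathcal M'$ be the intersection of $\mathcal M$ with the first summand, and $\mathcal M''$ its projection to the second.

The relation $f$ of $v_2$ has leading part $F^m-V^n$. So $M'_\eta$ is generated by
$$fv\equiv[\theta^{p^m}-\theta^{p^{-n}}]\,e_{mn}\pmod{S_{\ge mn+1}}.$$
The element $z$ of (2.4) is congruent to $e_\kappa$ modulo $S_{\ge\kappa+1}\subset M''_\eta$. Thus $\partial e_\kappa=fv$ in the generic fiber.

The vectors $Ve_\kappa$ and $Fe_\kappa$ lie in $M''_\eta\cap S_R=\mathcal M''$. Lift them to $x,y\in\mathcal M$, and put $\zeta=Fx-Vy\in\mathcal M'$. Then $\zeta\equiv fv$ modulo $S_{\ge mn+1}$. Hence $\theta^{p^m}-\theta^{p^{-n}}\in R$, and $\theta$ is integral over $R$.

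This argument applies to every identification $\Lambda\cong S_{\ge0}^2$. So $1/(\theta-\alpha)$ is also integral over $R$, for every $\alpha\in\mathbb F_{p^h}$. Therefore $\theta^{p^h}-\theta$ is a unit of $R$, and the specialization $\zeta_0$ has valuation $mn$. Comparing volumes gives
$$M'_0=E\zeta_0\subset\mathfrak mM_0 .$$

In the closed fiber we now have $\partial e_\kappa=\zeta_0\ne0$, so $e_\kappa\notin M''_0$. As $M_0''\supset S_{\ge\kappa+1}$, the number $\kappa$ is not a valuation of $M''_0$. The valuations of $M''_0$ therefore avoid $\kappa-\Gamma$, which means that they lie in $\Gamma$. By the equality of volumes they fill $\Gamma$. So $M''_0$ is cyclic, and hence so is $M_0$.

*Third case: $N=S_{1,1}^g$ with $g\ge2$, and* (ii) *holds.* We take $\pi=F$. Let $v$ generate $M_\eta$. For $j\ge g-1$ the vectors $F^iV^{j-i}v=V^j\tau^iv$, $0\le i\le j$, span $F^j\Lambda/F^{j+1}\Lambda$. So $F^{g-1}\Lambda\subset M_\eta$.

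The dual of $F^{g-1}\Lambda$ is minimal and contains $M_\eta$, so it contains $\Lambda$. Since $\lg(\Lambda/\Lambda^\vee)=2\delta(N)=g(g-1)$, we conclude that
$$\Lambda^\vee=F^{g-1}\Lambda\subset M_0 .$$

Suppose $M_0$ is not cyclic. Put $\Lambda_1=P(M_0)+F\Lambda$. By (3.2), $\dim\Lambda_1/F\Lambda\le g-1$. Choose $u\in M_0$ whose image generates this space under $\tau$. The vectors $F^iV^{g-2-i}u$ show that $F^{g-2}\Lambda_1\subset M_0$. The dual of $F^{g-2}\Lambda_1$ is minimal and contains $M_0$ and $F\Lambda$. Hence
$$\langle\Lambda_1,F^{g-2}\Lambda_1\rangle\subset W(k).\tag{$*$}$$

*Claim. There is a $\tau$-fixed $x\in\Lambda\setminus F\Lambda$ with $\langle x,Fx\rangle=0$ and $F^{g-2}x\in M_0$.*

The form $H(x,y)=\langle x,Fy\rangle$ is skew-hermitian on the $\mathbb Q_{p^2}$-space $N^\tau$. This space has dimension $2g\ge4$, so it contains a nonzero isotropic vector. If $\Lambda_1=F\Lambda$, then $M_0\supset(F\Lambda)^\vee=F^{g-2}\Lambda$, and it suffices to scale this vector by a power of $F$.

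Otherwise take a $\tau$-fixed $x\in\Lambda_1\setminus F\Lambda$. From $\Lambda^\vee=F^{g-1}\Lambda$ we get
$$I_j:=H(x,F^j\Lambda^\tau)=p^{\lfloor(j+2-g)/2\rfloor}\mathbb Z_{p^2}.$$
We have $H(x,x)\in I_1$. For even $g$ this holds because $I_0=I_1$, and for odd $g$ it follows from $(*)$.

Suppose $H(x,x)\in I_j$ with $j\ge1$. As $\mathbb Q_{p^2}/\mathbb Q_p$ is unramified, we can choose $y\in F^j\Lambda^\tau$ with $H(x,y)-H(x,y)^\sigma=-H(x,x)$. Then $H(x+y,x+y)=H(y,y)\in I_{2j}$. Iterating, we obtain in the limit an isotropic vector of $\Lambda_1\setminus F\Lambda$. This proves the claim.

Let $N'$ be the totally isotropic subisocrystal spanned by $x$ and $Fx$. Its only lattices are the $F^iEx$. By flatness, $F^{g-2}Ex\subset M_\eta$. The vectors pairing integrally with $F^{g-2}Ex$ form a module which is stable under $\tau$ and $F$ and contains $M_\eta$. So this module contains $\Lambda$. Thus $F^{g-2}x\in\Lambda^\vee=F^{g-1}\Lambda$, a contradiction. □

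## 4. Branches of the smallest stratum

In (4.1) the group $G_0$ is local-local, with Dieudonné module $M_0$ and isocrystal $N$. We consider a filtration $0\subset N'\subset N$ by subisocrystals. In the polarized case we consider instead $0\subset N'\subset N'^\perp\subset N$, with $N'$ totally isotropic. Repetitions are omitted.

(4.1) LEMMA. *There is a point $y\in V_\gamma$ with $a=1$ such that the induced filtration of $M_0$ lifts to a filtration of the universal display over the closure of $y$.*

*Proof.* Choose the decomposition and the bases in (1.3) compatibly with the filtration. Then $A$ and $C$ are block upper triangular. The filtration lifts over the subspace where $t$ is block upper triangular.

The diagonal blocks $t_{ii}$ give the universal deformations of the graded pieces. In the polarized case the outer pieces are dual to each other, and the middle piece, if present, is deformed with its polarization.

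By (1.4b), choose the diagonal blocks so that each graded piece keeps its Newton polygon and acquires $a=1$. Let the blocks above the diagonal be indeterminates, subject only to symmetry in the polarized case. This defines a point $y\in V_\gamma$.

At $y$ the matrix $A+tC$ is block upper triangular, and each diagonal block has corank one. The block in position $(i,i+1)$ induces a map from the kernel of diagonal block $i+1$ to the cokernel of diagonal block $i$. If all these maps are nonzero, then $A+tC$ has corank one.

Let $w$ span this kernel, and let $\ell$ be a linear form defining this cokernel. The map in question is given by
$$\ell(t_{i,i+1}C_{i+1,i+1}w)+(\text{a term independent of }t_{i,i+1}).$$
We have $C_{i+1,i+1}w\ne0$, because the display-matrix of the graded piece is invertible. So the expression is a nonconstant function of $t_{i,i+1}$, also when this block is required to be symmetric. It is therefore nonzero at $y$. □

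(4.2) THEOREM. *Let $\gamma=\mathcal N(G_0)$ and suppose $\nu(\gamma)\ge2$. In the unpolarized and in the polarized case, $V_\gamma$ is irreducible if and only if $a(G_0)=1$.*

*Proof.* One direction is (1.4a). For the other, assume that $G_0$ is local-local and $V_\gamma$ is irreducible. Let $R$ be the perfection of the normalization of its coordinate ring.

By (1.4d), the universal display defines a family of lattices $\mathcal M\subset N_R$ with closed fiber $M_0$. Morphisms and subobjects of isocrystals do not change under extension of algebraically closed fields. In particular, in the polarized case $\mathcal M$ is self-dual for the constant pairing. By (1.4b), $M_\eta$ is cyclic.

Take a filtration as in (4.1), and let $N^1$ be one of its members. Lift the point $y$ to a prime of $R$, with quotient ring $R'$. The lifted filtration gives an $F$-stable direct summand of $N_{R'}$ which specializes to $N^1$. Its geometric generic fiber is defined over $k$, so the summand is constant and equals $N^1_{R'}$.

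Thus $M_y\cap N^1$ and $M_0\cap N^1$ are fibers of one family of lattices, and they have the same volume. As $M_y$ is cyclic, (3.2) shows that this is also the volume of $M_\eta\cap N^1$. So $N^1$ is flat.

Now (3.3) applies, and $M_0$ is cyclic. □

## 5. The singular locus

(5.1) LEMMA. *Suppose the local-local part of $\beta$ has dimension and codimension at least two. Then $U_\beta\cap\{a\ge2\}$ has pure codimension one in $U_\beta$, and the points with Newton polygon $\beta$ are dense in it.*

*Proof.* Put $e=3$ in the unpolarized case and $e=2$ in the polarized case. The locus $\{a\ge2\}\subset U$ is locally the locus where a square matrix, respectively a symmetric matrix, has corank at least two. So its components have codimension at most $e+1$.

On this locus every Newton polygon passes strictly above $(d-1,0)$, $(d,0)$ and $(d+1,1)$. These account for $e$ of the points counted by $\operatorname{cd}(\beta)$.

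Let $x\in U_\beta$ have $a\ge2$, and let $Y$ be a component of $\{a\ge2\}$ through $x$. If $Y\not\subset U_\beta$, the generic polygon of $Y$ has a break point strictly below $\beta$. By (1.4c) we can replace $Y$ by an irreducible divisor through $x$ on which all polygons pass strictly above that point.

After at most $\operatorname{cd}(\beta)-e$ such steps we have $x\in Y\subset U_\beta\cap\{a\ge2\}$, and $Y$ has codimension at most $\operatorname{cd}(\beta)+1$ in $U$. By (1.4b), $Y$ is not a component of any Newton polygon stratum. So its codimension is exactly $\operatorname{cd}(\beta)+1$, and its generic polygon is $\beta$. □

(5.2) THEOREM (the polarized case). *Let $(G_0,\lambda_0)$ be a principally quasi-polarized $p$-divisible group of dimension $g$. Let $\xi\succ\mathcal N(G_0)$ be symmetric and not ordinary. Then*
$$W_\xi\subset\operatorname{Def}(G_0,\lambda_0)\ \text{ is regular}\iff a(G_0)=1 .$$
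*If $a(G_0)\ge2$ and $\xi$ has $p$-rank at most $g-2$, then $W_\xi$ is not normal.*

*Proof.* By (1.4a) we may assume $a=a(G_0)\ge2$.

Suppose $\nu(\xi)\ge2$. By (4.2), $U_\xi$ is not normal at closed points with polygon $\xi$ and $a\ge2$. By (5.1), $x$ lies in the closure of these points. The nonnormal locus is closed, so $W_\xi$ is not normal.

Suppose $\nu(\xi)=1$, and take $G_0$ local-local. Then $W_\xi$ is the zero set of $\det(A+tC)$. Up to a scalar, the leading form of this power series is the determinant of the map
$$(FM_0\cap VM_0)/pM_0\longrightarrow M_0/(FM_0+VM_0)$$
induced by $t$. These two spaces are dual, so this is the determinant of a generic symmetric $a\times a$ matrix.

That determinant is square-free. Indeed, it has degree one in each diagonal variable, and the product of the diagonal variables has coefficient $1$. So the reduced hypersurface $W_\xi$ has multiplicity $a\ge2$. □

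(5.3) COROLLARY. *Let $n\ge3$ be prime to $p$, and let $W_\xi\subset\mathcal A_{g,1,n}\otimes k$ be the closed stratum of a nonordinary symmetric Newton polygon. Then*
$$\operatorname{Sing}(W_\xi)=W_\xi\cap\{a\ge2\}.$$
*If $\xi$ has $p$-rank at most $g-2$, this set is also the nonnormal locus, and it has pure codimension one. In that case a closed point with Newton polygon $\xi$ is singular if and only if $W_\xi$ has at least two formal branches there.*

This follows from (4.2), (5.1) and (5.2). □

(5.4) THEOREM (the unpolarized case). *Let $G_0$ be a $p$-divisible group and let $\beta\succ\gamma=\mathcal N(G_0)$ be nonordinary. Assume that $\nu(\beta)\ge2$ or that $\beta\ne\gamma$. Then*
$$V_\beta\subset\operatorname{Def}(G_0)\ \text{ is regular}\iff a(G_0)=1 .$$
*If $a(G_0)\ge2$ and $\nu(\beta)\ge2$, then $V_\beta$ is not normal.*

*Proof.* We may assume that $G_0$ is local-local with $a(G_0)\ge2$, so that $d,c\ge2$. The proof of (5.2) applies when $\nu(\beta)\ge2$. With a generic matrix in place of a symmetric one, it also applies when the local-local part of $\beta$ is $G_{1,1}$.

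There remains the case where this local-local part is $G_{m,n}$ with $(m,n)\ne(1,1)$. Since $\beta\ne\gamma$, also $(m,n)\ne(d,c)$. Passing to the dual if necessary, we may assume $m<d$ and $n\ge2$.

*First step: a reduction.* Let $\beta'$ be the lower convex hull of the lattice points on or above $\beta$, with $(d-m,0)$ omitted. Then $\gamma\prec\beta'\prec\beta$, and the local-local part of $\beta'$ has dimension $m+1$ and codimension $n$.

The triangle with vertices $(d-m-1,0)$, $(d-m,0)$ and $(d+n,n)$ has area $n/2\ge1$. By Pick's formula it contains a further lattice point. Hence $\nu(\beta')\ge2$.

The singular locus of $U_\beta$ is closed. So by (5.1), applied to $\beta'$, we may assume $\gamma=\beta'$. Taking the local-local part again, we have $d=m+1$ and $c=n$. Now only $\beta$ and $\gamma$ occur on $U_\beta$, and $U_\gamma$ is the locus in $U_\beta$ where the Hasse–Witt operator is nilpotent.

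We assume that $U_\beta$ is smooth at $x$, and show that $U_\gamma$ is smooth at $x$. This contradicts (4.2). After shrinking, we may suppose that $U_\beta$ is smooth.

*Second step: a line bundle.* Write the tangent bundle of $U$ as $\mathcal Hom(\mathcal H,\mathcal T)$, where $\mathcal T$ is the Lie algebra of the universal group. For $u\in U_\beta(k)$ put
$$\mathcal L_u=\{v\in\mathcal T_u\mid\operatorname{Hom}(\mathcal H_u,kv)\subset T_uU_\beta\}.$$
This is the kernel at $u$ of a map of vector bundles on $U_\beta$.

If $u$ has polygon $\beta$, then $\mathcal L_u$ contains the Lie algebra of the multiplicative part, which is a line. This is seen on the fiber of the map of deformation spaces in (1.2).

If $u$ has polygon $\gamma$ and $a=1$, then $T_uU_\beta$ is given by (1.4a). The set of indices $(r,s)$ which occur is stable under increasing $r$ or $s$. It contains exactly one full row, namely $r=d$. Thus $\dim\mathcal L_u=1$.

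Moreover this subspace of matrices is stable under a Borel subgroup of $\mathrm{GL}_d\times\mathrm{GL}_c$, so its orbit in the Grassmannian is closed. By (1.4b), $x$ is in the closure of such points $u$. Hence $T_xU_\beta$ lies in the same orbit, and $\dim\mathcal L_x=1$.

By semicontinuity, the spaces $\mathcal L_u$ form a line subbundle $\mathcal L\subset\mathcal T$ near $x$. The Hasse–Witt operator preserves $\mathcal L$ and is nilpotent on $\mathcal T/\mathcal L$, because both statements hold generically.

*Third step: a simple zero.* Let $v$ generate $\mathcal L$ over $V_\beta$, and write
$$(A+tC)\,v^{(p)}=b\,v .$$
Then $V_\gamma$ is the zero set of $b$. Differentiating at the origin along $X\in T_xU_\beta$ gives
$$XC\,v(0)^{(p)}=db(X)\,v(0).$$
As $Av(0)^{(p)}=0$, we have $Cv(0)^{(p)}\ne0$. Every $X\in\operatorname{Hom}(\mathcal H_x,kv(0))$ is tangent to $V_\beta$, so $db\ne0$. Therefore $V_\gamma$ is regular, which is the desired contradiction. □

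## 6. Groups which are simple up to isogeny

Theorem (5.4) leaves only the stratum $V_\gamma$ for $G_0$ isogenous to $G_{m,n}$. If $m=1$ or $n=1$, then $a(G_0)=1$. We treat $m=2$; the case $n=2$ follows by duality. The proof uses chains of isogenies in the manner of the flag type quotients of [5].

(6.1) THEOREM. *Let $G_0$ be isogenous to $G_{2,2r+1}$, with $r\ge1$, and let $M$ be its Dieudonné module. Then $V_\gamma$ is regular if and only if $FM\not\subset V^2M$. For every $r$ there are such groups with $a(G_0)=2$ and $V_\gamma$ regular.*

*Proof.* Up to a shift, the set of valuations of a lattice $M\subset S=S_{2,2r+1}$ is
$$\{0,2,4,\dots\}\cup\{2j+1,2j+3,\dots\},\qquad 0\le j\le r .$$
Every value of $j=j(M)$ occurs. We have $FM\subset V^iM$ exactly when $i\le r-j$. So $a(M)=2$ for $j<r$, and we must show that $V_\gamma$ is regular exactly when $j\ge r-1$.

Let $X$ be the reduced Rapoport–Zink space [9] of lattices with the volume of $M$. By (1.4d), its completion at $M$ is $V_\gamma$. All lattices in $X$ contain, with colength $r$, the same minimal lattice $M^0$.

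Consider chains of lattices $M^0\subset M^1\subset\dots\subset M^r$ with steps of length one, and the corresponding isogenies $G^0\to\dots\to G^r$. We have $j(M^i)\le i$. So for $i<r$ the Verschiebung is zero on $G^i[F]$, and its subgroups of order $p$ correspond to lines in $\operatorname{Lie}G^i$. The chains are therefore parametrized by an iterated $\mathbb P^1$-bundle $Y$ of dimension $r$. It comes with a proper surjection $Y\to X$.

*Suppose $j\ge r-1$.* Then $M/M^0$ is generated under $V$ by one element. So exactly one chain ends in $M$, and it satisfies $VM^{i+1}\ne M^{i-1}$ for $0<i<r$.

Take a tangent vector to $Y$ at this chain. Let $t^i\in\operatorname{Hom}(VM^i/pM^i,\,M^i/VM^i)$ be the class of the induced deformation of $G^i$. Then $t^0=0$.

The Frobenius of $G^{i-1}$ factors through $G^i$, and its target is constant to first order. So the image of $t^i$ lies in $M^{i-1}/VM^i$. If $t^{i+1}=0$, this image also lies in $VM^{i+1}/VM^i$. These lines are distinct, so $t^i=0$.

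Thus $t^r=0$ implies that all $G^i$ are constant, and by rigidity the whole chain is constant. So the fiber of $Y\to X$ over $M$ is one reduced point. The map is then a surjective closed immersion over a neighborhood of $M$, hence an isomorphism there. Therefore $V_\gamma$ is regular.

*Suppose $j\le r-2$,* and assume that $X$ is smooth at $M$. On the dense open subset of $Y$ where $M^r$ is cyclic, we have $M^{r-1}=\mathfrak mM^r$. By (1.4a), all tangent vectors of $X$ at such an $M^r$ have image in the line $M^{r-1}/VM^r$. By continuity the same holds for every chain ending in $M$.

But now $M^0+FM\subset VM$, so every line in $M/VM$ comes from such a chain. Hence the tangent space of $X$ at $M$ is zero. This is absurd, since $X$ is irreducible of dimension $r$. □

(6.2) *Remark.* For $r=1$ all of $X$ is smooth, as was known from [10]. For $G_0$ isogenous to $G_{m,n}$ with $m,n\ge3$ and $a(G_0)\ge2$, every stratum other than $\mathcal D$ and $V_\gamma$ is singular, by (5.4). We do not determine when $V_\gamma$ itself is regular.
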